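\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dv}{div}

\title[The spectrum of driven Markov networks]{On the location of the spectrum of driven Markov networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
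We locate the eigenvalues of a finite Markov generator in terms of the affinities of its cycles, for networks of any topology, with or without one-way transitions. We prove that the spectrum lies in the convex hull of a real segment and of the spectra of uniform biased random walks, one walk for each cycle. This establishes the ellipse bound conjectured by Uhl and Seifert \cite{US}, and replaces the ellipse by the best possible convex set for each number of states.
\end{abstract}

\maketitle

\section{Introduction}

Consider the master equation on a finite set $X$ of $N\ge2$ states,
\begin{equation}\label{eq:master}
\frac{dP_y}{dt}=\sum_{x\ne y}\left(P_xk_{xy}-P_yk_{yx}\right),
\end{equation}
where $k_{xy}\ge0$ is the rate of jumps from $x$ to $y$. This is the standard description of enzymatic cycles, molecular motors and biochemical clocks; see \cite{Sch,BS}. Its modes are governed by the eigenvalues $\lambda$ of the generator
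\begin{equation}\label{eq:generator}
(Lu)_x:=\sum_{y\neq x}k_{xy}u_y-w_xu_x,\qquad w_x:=\sum_{y\ne x}k_{xy}.
\end{equation}
A mode decays at the rate $-\Re\lambda$ and oscillates with frequency $|\Im\lambda|$. We assume throughout that the chain is irreducible, and we write $w:=\max_xw_x$ for the largest escape rate.

Under detailed balance $L$ is selfadjoint in a suitable inner product and nothing oscillates. We ask how far from the real axis a given amount of driving can move the spectrum. The driving is measured on cycles.

\begin{definition}[Cycles and affinities]
A \emph{cycle} $c$ of length $n=n_c\ge3$ is a sequence of distinct states $x_1,\dots,x_n$ with $k_{x_lx_{l+1}}>0$ for all $l$, where $x_{n+1}:=x_1$. Its \emph{affinity}, \emph{bias} and \emph{rate} are
\[
\cA_c:=\sum_{l=1}^n\log\frac{k_{x_lx_{l+1}}}{k_{x_{l+1}x_l}},\qquad
\tau_c:=\tanh\frac{\cA_c}{2n_c},\qquad w_c:=\max_{l}w_{x_l}.
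\]
If $c$ contains a one-way transition, then $\cA_c=+\infty$ and $\tau_c=1$. We set $\tau:=\max_c\tau_c$, with $\tau:=0$ when there are no cycles.
\end{definition}

Reversing a cycle of finite affinity changes the sign of $\tau_c$, so $|\tau_c|\le\tau\le1$ for every $c$. In applications $\cA_c$ is the free energy consumed in one turn of $c$, in units of the temperature. It is set by the environment and can be known when the individual rates are not.

The simplest network with the same length, affinity and rate as $c$ is the \emph{uniform walk} on $\Z/n_c\Z$, which steps forward and backward at the rates $\frac12w_c(1\pm\tau_c)$. Its eigenvalues are
\begin{equation}\label{eq:zcj}
z_{c,j}:=w_c\left(\cos\frac{2\pi j}{n_c}-1+i\tau_c\sin\frac{2\pi j}{n_c}\right),\qquad j\in\Z.
\end{equation}

\begin{definition}[Cycle polygon]
The \emph{cycle polygon} $\cK(L)$ is the convex hull of $0$, $-2w$, and all of the points $z_{c,j}$.
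\end{definition}

Our main result says that no arrangement of the rates, and no interaction between cycles, can produce an eigenvalue outside of this polygon.

\begin{theorem}\label{th:main}
Every eigenvalue of $L$ lies in $\cK(L)$.
\end{theorem}

\begin{corollary}[The Uhl--Seifert conjecture]\label{cor:US}
Every eigenvalue of $L$ lies in the filled ellipse
\[
\cE:=\left\{w(\xi-1+i\tau\eta):\ \xi,\eta\in\R,\ \xi^2+\eta^2\le1\right\}.
\]
More precisely, it lies in the inscribed polygon
\[
\cP_N:=\conv\left\{w\left(\cos\frac{2\pi j}{n}-1+i\tau\sin\frac{2\pi j}{n}\right):\ 2\le n\le N,\ j\in\Z\right\}.
\]
\end{corollary}

\begin{remark}\label{rem:scope}
Proposition~\ref{prop:sharp} shows that $\cP_N$ is the smallest closed convex set with this property for given $N$, $w$ and $\tau$, and that $\cE$ is the smallest closed set with this property for all $N$. For fixed $N$ the set of attainable eigenvalues need not be convex, and we determine only its closed convex hull. When $\tau=1$, so that the driving is unrestricted, the set itself is described by the theorem of Karpelevich \cite{Kar}.
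\end{remark}

Bounds that use the lengths of the cycles but not their affinities are classical. Dmitriev and Dynkin \cite{DD} showed that $|\Im\lambda|\le-\Re\lambda\,\cot(\pi/N)$, and Kellogg and Stephens \cite{KS} replaced $N$ by the length of the longest cycle. Barato and Seifert \cite{BS} brought in the affinity and conjectured the wedge bound
\begin{equation}\label{eq:wedge}
|\Im\lambda|\le-\Re\lambda\,\max_c\left(\tau_c\cot\frac{\pi}{n_c}\right)
\end{equation}
for the slowest mode. It was proved, for all modes, by Ohga, Ito and Kolchinsky \cite{OIK} through a decomposition into cycles and an isoperimetric inequality. Uhl and Seifert \cite{US} conjectured in 2019 that the entire spectrum lies in $\cE$. They gave numerical evidence, and showed that small perturbations of a uniform walk on a ring do not violate the bound.

The closest result that we know is the ellipse theorem of Xu, Kolchinsky, Delvenne and Ito \cite{XKDI}, who record the conjecture as open. They bound the numerical range of $L$ in the stationary inner product, and obtain an ellipse in which the largest affinity per step, $\cA_c/n_c$, is replaced by the largest stationary force across a single edge. These two quantities can be far apart: on a ring with one very slow link, almost all of $\cA_c$ falls across that link. To our knowledge the conjecture has not been proved even for rings. Theorem~\ref{th:main} implies it, and also implies \eqref{eq:wedge}, which is the tangent cone of $\cK(L)$ at the origin. It is stronger than the two bounds together. On a ring of six states, for example, it gives $|\Im\lambda|\le\frac{\sqrt3}{2}w\tau$, while both of them allow $|\Im\lambda|=w\tau$.

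The idea behind the proof comes from the study of periodic sine-Gordon waves by Jones, Marangell, Miller and Plaza \cite{JMMP}. There an exponential substitution, due to Scott \cite{Sco}, removes a drift term from a periodic spectral problem and leaves Hill's equation. They point out that the substitution does not preserve the spectrum, that its whole effect is the factor it acquires over one period, and that the spectrum is recovered by weighing this factor against the logarithmic moduli of the Floquet multipliers. The same mechanism appears in the model of Hatano and Nelson \cite{HN,GK,Mol}. On a ring the factor is $e^{\cA_c/2}$. A general network has no single period, and no substitution makes it selfadjoint. We therefore attach a logarithmic Floquet modulus to each edge, and prove that it is a convex function of the force and of the phase increment on that edge. Summing around a cycle then leaves only the affinity and a winding number, and this lets us construct a substitution adapted to each eigenvector.

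The plan is as follows. In \S\ref{sec:problem} we set up the exponential substitution, first on a ring and then on a network. In \S\ref{sec:properties} we introduce the edge exponent and prove its convexity. Theorem~\ref{th:main} and its sharpness are proved in \S\ref{sec:confinement}. In \S\ref{sec:structure} we describe the networks that have a nonreal eigenvalue on the boundary of $\cE$, and we bound the eigenvalues of a ring one at a time. An appendix gives the corresponding bound for diffusions.

\section{The Eigenvalue Problem}\label{sec:problem}

\subsection{Floquet theory on a ring}\label{sec:ring}
Let $X=\Z/n\Z$ with $n\ge3$. Suppose that the only jumps are $l\to l\pm1$, at rates $k_l^\pm>0$, and that the forward cycle has affinity $\cA>0$. The eigenvectors of $L$ are the $n$-periodic solutions of
\begin{equation*}\label{eq:p}\tag{{\bf P}}
k_l^+p_{l+1}+k_l^-p_{l-1}-w_lp_l=\lambda p_l,\qquad l\in\Z.
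\end{equation*}
Define $\mu_0:=1$ and $\mu_{l+1}:=\mu_lk_l^+/k_{l+1}^-$. The substitution $q_l=\mu_l^{1/2}p_l$ gives the selfadjoint periodic equation
\begin{equation*}\label{eq:q}\tag{{\bf Q}}
s_lq_{l+1}+s_{l-1}q_{l-1}-w_lq_l=\lambda q_l,\qquad s_l:=(k_l^+k_{l+1}^-)^{1/2}.
\end{equation*}
Since $\mu_{l+n}=e^{\cA}\mu_l$, the Floquet multipliers $\rho_\pm$ of \eqref{eq:p} and $\eta_\pm$ of \eqref{eq:q} are related by $\eta_\pm=e^{\cA/2}\rho_\pm$. Also $\eta_+\eta_-=1$, and we label the multipliers so that $|\eta_+|\ge1$. As in \cite{JMMP}, put
\begin{equation}\label{eq:G}
G(\lambda):=\log|\rho_+|\,\log|\rho_-|=(\cA/2)^2-(\log|\eta_+|)^2.
\end{equation}
A number $\lambda$ is an eigenvalue of $L$ exactly when $\rho_+=1$. Thus the spectrum lies on the curve $G=0$, and to exclude a point from the spectrum it is enough to show that $\log|\rho_+|>0$ there.

For the uniform walk with $w=1$ and $a:=\cA/2n$, the solutions are explicit:
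\begin{equation}\label{eq:uniform}
q_l=e^{\zeta l},\qquad p_l=e^{(\zeta-a)l},\qquad 1+\lambda=\frac{\cosh\zeta}{\cosh a}.
\end{equation}
If $\Re\zeta\ge0$, the value of $\log|\rho_+|$ per step is $\Re\zeta-a$. This is the quantity that we will attach to the edges of a general network.

\subsection{Exponential substitutions on a network}
Let $\pi$ be the stationary distribution of \eqref{eq:master}, and let $J_{xy}:=\pi_xk_{xy}$. An \emph{edge} is an unordered pair $\{x,y\}$ with $J_{xy}+J_{yx}>0$. When $k_{xy}>0$ we define
\[
a_{xy}:=\frac12\log\frac{J_{xy}}{J_{yx}}\in(-\infty,+\infty],
\]
which is half of the stationary force. The factors $\pi_x$ cancel around a cycle, so
\begin{equation}\label{eq:suma}
\sum_{l=1}^{n_c}a_{x_lx_{l+1}}=\frac{\cA_c}{2}.
\end{equation}

Given an eigenvector $u$, write $u_x=|u_x|e^{i\alpha_x}$, choosing $\alpha_x$ arbitrarily where $u_x=0$. Its \emph{phase increments} are $\varphi_{xy}:=\alpha_y-\alpha_x$, taken modulo $2\pi$. The next identity compares the eigenvalue with the half-plane $\Re(e^{-i\theta}z)\le M$ after an arbitrary substitution $u\mapsto e^{-h}u$.

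\begin{lemma}\label{lem:identity}
Let $Lu=\lambda u$, let $h:X\to\R$, and let $\theta,M\in\R$. Put $r_x:=e^{-h_x}|u_x|$ and $m_x:=\cos\theta+M/w_x$. Then
\begin{multline}\label{eq:identity}
\left(M-\Re(e^{-i\theta}\lambda)\right)\sum_x\pi_xr_x^2\\
=\sum_{\{x,y\}}\left[\frac{J_{xy}+J_{yx}}{2}\left(m_xr_x^2+m_yr_y^2\right)-B_{xy}r_xr_y\right],
\end{multline}
where the sum is over edges and
\[
B_{xy}:=J_{xy}e^{h_y-h_x}\cos(\varphi_{xy}-\theta)+J_{yx}e^{h_x-h_y}\cos(\varphi_{xy}+\theta).
\]
\end{lemma}

\begin{proof}
Multiply $(Lu)_x=\lambda u_x$ by $\pi_xe^{-2h_x}\bar u_x$ and sum over $x$ to get
\[
\lambda\sum_x\pi_xr_x^2=\sum_{x\ne y}J_{xy}e^{h_y-h_x}e^{i\varphi_{xy}}r_xr_y-\sum_x\pi_xw_xr_x^2.
\]
Now multiply by $e^{-i\theta}$, take real parts, and use $\varphi_{yx}=-\varphi_{xy}$. The left-hand side of \eqref{eq:identity} becomes
\[
\sum_x\pi_xw_xm_xr_x^2-\sum_{\{x,y\}}B_{xy}r_xr_y.
\]
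Finally, stationarity gives $\pi_xw_x=\frac12\sum_{y\neq x}(J_{xy}+J_{yx})$.
\end{proof}

The choice $h=0$ is the numerical range argument of \cite{XKDI}. The function $h$ moves force from one edge to another, replacing $a_{xy}$ by $a_{xy}+h_y-h_x$ in $B_{xy}$, but it cannot change the sums \eqref{eq:suma}.

\section{Fundamental Properties of the Edge Exponent}\label{sec:properties}

In this section $\theta\in\R$ is fixed, $m>|\cos\theta|$, and $I_\theta:=(\theta-\frac\pi2,\theta+\frac\pi2)$.

\subsection{Definition and convexity}
For real $g$ and $\varphi$ let
\begin{equation}\label{eq:F}
\begin{split}
F(g,\varphi)&:=\Re\left(e^{-i\theta}\cosh(g+i\varphi)\right)\\
&\phantom{:}=\tfrac12e^g\cos(\varphi-\theta)+\tfrac12e^{-g}\cos(\varphi+\theta).
\end{split}
\end{equation}
Note that $F(-g,-\varphi)=F(g,\varphi)$. On a two-way edge, with $s_{xy}:=(J_{xy}J_{yx})^{1/2}$, we have
\begin{equation}\label{eq:twoway}
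B_{xy}=2s_{xy}F(a_{xy}+h_y-h_x,\varphi_{xy}),\qquad J_{xy}+J_{yx}=2s_{xy}\cosh a_{xy}.
\end{equation}
We therefore want to know for which $g$ the inequality $F(g,\varphi)\le m\cosh a$ holds.

\begin{definition}[Edge exponent]
For $a\in\R$ and $\cos(\varphi-\theta)>0$, set
\[
\Gamma_m(\varphi,a):=\log\frac{m\cosh a+\sqrt{m^2\cosh^2a-\cos^2\theta+\sin^2\varphi}}{\cos(\varphi-\theta)}.
\]
The \emph{edge exponent} is $Y_m(\varphi,a):=\Gamma_m(\varphi,a)-a$. We extend it to $a=+\infty$ by its limit,
\[
Y_m(\varphi,+\infty):=\log\frac{m}{\cos(\varphi-\theta)}.
\]
If $\cos(\varphi-\theta)\le0$, then both $\Gamma_m$ and $Y_m$ are defined to be $+\infty$.
\end{definition}

Both functions are nondecreasing in $m$, and $\Gamma_m$ is even in $a$.

\begin{lemma}\label{lem:threshold}
Let $a\in\R$. Then $\Gamma_m(\varphi,a)>0$, and for $g\ge0$,
\[
F(g,\varphi)\le m\cosh a\quad\Longleftrightarrow\quad g\le\Gamma_m(\varphi,a).
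\]
When $\Gamma_m$ is finite, $F=m\cosh a$ and $\partial_gF>0$ at $g=\Gamma_m(\varphi,a)$.
\end{lemma}

\begin{proof}
Write $C_\pm:=\cos(\varphi\pm\theta)$. Then
\[
C_-+C_+=2\cos\theta\cos\varphi<2m,\qquad C_-C_+=\cos^2\theta-\sin^2\varphi.
\]
If $C_-\le0$, then $2F(g,\varphi)\le\max(C_-+C_+,0)<2m$ for all $g\ge0$, as required. If $C_->0$, consider the quadratic $C_-\xi^2-2m(\cosh a)\xi+C_+$, whose value at $\xi=e^g$ is $2e^g(F-m\cosh a)$. It is negative at $\xi=1$. Hence it has two simple roots, one on each side of $1$, and the larger one is $e^{\Gamma_m}$.
\end{proof}

\begin{remark}
By \eqref{eq:uniform}, $Y_m(\varphi,a)$ is the value of $\log|\rho_+|$ per step for the uniform walk with parameter $a$, at the point of the line $\Re(e^{-i\theta}(1+\lambda))=m$ where the Floquet solution turns by the angle $\varphi$ at each step.
\end{remark}

The following lemma is the heart of the proof.

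\begin{lemma}[Convexity]\label{lem:convex}
The functions $\Gamma_m$ and $Y_m$ are convex on $I_\theta\times\R$. Moreover, $Y_m(\varphi,a)\ge Y_m(\varphi,+\infty)$ for all $a$.
\end{lemma}

\begin{proof}
We first note that, for complex numbers $\xi$ and $P$ with $\Re P>0$,
\begin{equation}\label{eq:elementary}
\Re\frac{\xi^2}{P}\le\frac{(\Re\xi)^2}{\Re P}.
\end{equation}
Indeed, expanding with $\xi=P\eta$ shows that the right-hand side exceeds the left-hand side by $|P|^2(\Im\eta)^2/\Re P$.

The function $\Gamma_m$ is smooth on $I_\theta\times\R$. Let $(\varphi,a)$ move along a line with constant velocity, and use dots for derivatives along this line. Put $\Gamma:=\Gamma_m(\varphi,a)$, $\zeta:=\Gamma+i\varphi$ and $f(\zeta):=e^{-i\theta}\cosh\zeta$. By Lemma~\ref{lem:threshold},
\[
\Re f(\zeta)=m\cosh a,\qquad \Re f'(\zeta)>0.
\]
Differentiate the first relation twice. Since $f''=f$ and $\ddot\zeta=\ddot\Gamma$ is real, we obtain
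\begin{align}
\Re(f'\dot\zeta)&=m(\sinh a)\,\dot a,\label{eq:first}\\
(\Re f')\,\ddot\Gamma&=m(\cosh a)\,\dot a^2-\Re(f\dot\zeta^2).\label{eq:second}
\end{align}
Let $P_\pm:=f\pm e^{-i\theta}$. Then $(f')^2=P_+P_-$, $2f=P_++P_-$, and
\[
\Re P_\pm=m\cosh a\pm\cos\theta>0.
\]
With $\xi:=f'\dot\zeta$ we have $f\dot\zeta^2=\frac12(\xi^2/P_++\xi^2/P_-)$. Applying \eqref{eq:elementary} to each term and using \eqref{eq:first} gives
\[
\Re(f\dot\zeta^2)\le m^2(\sinh^2a)\,\dot a^2\,\frac{m\cosh a}{m^2\cosh^2a-\cos^2\theta}\le m(\cosh a)\,\dot a^2.
\]
The last step uses $m^2>\cos^2\theta$. Now \eqref{eq:second} shows that $\ddot\Gamma\ge0$. Hence $\Gamma_m$ is convex, and so is $Y_m$.

Finally, a convex function of $a$ with a finite limit at $+\infty$ is nonincreasing, and so it is bounded below by that limit.
\end{proof}

\subsection{Summing around cycles}

\begin{lemma}\label{lem:cycle}
Let $\varphi_1,\dots,\varphi_n\in I_\theta$ have mean $\bar\varphi$, and let $a_1,\dots,a_n\in(-\infty,+\infty]$ have mean $\bar a$. Suppose that either $\bar a\le0$ or
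\begin{equation}\label{eq:cyclehyp}
\Re\left(e^{-i\theta}(\cos\bar\varphi+i\tanh\bar a\,\sin\bar\varphi)\right)\le m.
\end{equation}
Then $\sum_lY_m(\varphi_l,a_l)\ge0$.
\end{lemma}

\begin{proof}
Assume first that $\bar a$ is finite. By Lemma~\ref{lem:convex} and Jensen's inequality, the sum is at least $n(\Gamma_m(\bar\varphi,\bar a)-\bar a)$. This is positive if $\bar a\le0$. If $\bar a>0$, then \eqref{eq:cyclehyp} reads $F(\bar a,\bar\varphi)\le m\cosh\bar a$, and Lemma~\ref{lem:threshold} gives $\bar a\le\Gamma_m(\bar\varphi,\bar a)$.

If $\bar a=+\infty$, then \eqref{eq:cyclehyp} reads $\cos(\bar\varphi-\theta)\le m$. By the last part of Lemma~\ref{lem:convex} and the concavity of $\log\cos$,
\[
\sum_lY_m(\varphi_l,a_l)\ge\sum_l\log\frac{m}{\cos(\varphi_l-\theta)}\ge n\log\frac{m}{\cos(\bar\varphi-\theta)}\ge0.\qedhere
\]
\end{proof}

Inequalities on cycles are converted into a substitution by a classical fact about shortest paths (see \cite[Ch.~8]{Schr}).

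\begin{lemma}\label{lem:potential}
Assign a length $\ell_{xy}\in(-\infty,+\infty]$ to each transition with $k_{xy}>0$. Suppose that every cycle has nonnegative total length, and that $\ell_{xy}+\ell_{yx}\ge0$ on every two-way edge. Then there is $h:X\to\R$ such that $h_y-h_x\le\ell_{xy}$ whenever $k_{xy}>0$.
\end{lemma}

\begin{proof}
Let $h_y$ be the infimum of the lengths of all walks ending at $y$, including the empty walk. Erasing a loop does not increase the length of a walk, so $h_y$ is finite. Appending the step $x\to y$ to the walks that end at $x$ gives $h_y\le h_x+\ell_{xy}$.
\end{proof}

\section{Confinement of the Spectrum}\label{sec:confinement}

Theorem~\ref{th:main} follows from Lemma~\ref{lem:halfplane}, which treats one half-plane at a time. We then show that the result cannot be improved.

\subsection{The bound}
Fix an eigenvector $u$ and an angle $\theta$. We call a pair $(c,j)$ \emph{active} if $\cA_c>0$ and the phase increments of $u$ along $c$ have representatives in $I_\theta$ whose sum is $2\pi j$.

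\begin{lemma}[Confinement to a half-plane]\label{lem:halfplane}
Let $Lu=\lambda u$ with $u\ne0$. Suppose that $\Re(e^{-i\theta}z)<M$ for $z=0$, for $z=-2w$, and for $z=z_{c,j}$ whenever $(c,j)$ is active. Then $\Re(e^{-i\theta}\lambda)\le M$.
\end{lemma}

\begin{proof}
The hypotheses at $0$ and $-2w$ say that $M>0$ and $\cos\theta+M/w>|\cos\theta|$. Hence all of the numbers
\[
m_x=\cos\theta+\frac{M}{w_x},\qquad m_{xy}:=\min(m_x,m_y),\qquad m_c:=\cos\theta+\frac{M}{w_c}
\]
exceed $|\cos\theta|$, and $m_{xy}\ge m_c$ on the edges of $c$. Give each transition the length
\[
\ell_{xy}:=Y_{m_{xy}}(\varphi_{xy},a_{xy}).
\]

We check the hypotheses of Lemma~\ref{lem:potential}. On a two-way edge $a_{yx}=-a_{xy}$, so $\ell_{xy}+\ell_{yx}$ is a sum of two values of $\Gamma_{m_{xy}}$ and is positive. Next, let $c$ be a cycle of length $n$. If one of its transitions has infinite length, there is nothing to prove. Otherwise its phase increments have representatives in $I_\theta$, and their sum is $2\pi j$ for some integer $j$. In the notation of Lemma~\ref{lem:cycle} we then have $\bar\varphi=2\pi j/n$ and, by \eqref{eq:suma}, $\bar a=\cA_c/2n$. Either $\bar a\le0$, or $(c,j)$ is active and
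\[
\Re\left(e^{-i\theta}(\cos\bar\varphi+i\tau_c\sin\bar\varphi)\right)=\cos\theta+\frac{\Re(e^{-i\theta}z_{c,j})}{w_c}<m_c.
\]
In both cases Lemma~\ref{lem:cycle} applies with $m=m_c$. Since $Y_m$ is nondecreasing in $m$, the total length of $c$ is nonnegative.

Let $h$ be the function given by Lemma~\ref{lem:potential}. We claim that on every edge
\begin{equation}\label{eq:edge}
B_{xy}\le m_{xy}(J_{xy}+J_{yx}).
\end{equation}
If $J_{yx}=0$, this says that $e^{h_y-h_x}\cos(\varphi_{xy}-\theta)\le m_{xy}$, which follows from $h_y-h_x\le\ell_{xy}$. The case $J_{xy}=0$ is symmetric. On a two-way edge put $g:=a_{xy}+h_y-h_x$. Both sides of \eqref{eq:edge} are symmetric in $x$ and $y$, while $g$ is antisymmetric, so we may assume that $g\ge0$. The inequality $h_y-h_x\le\ell_{xy}$ means that $g\le\Gamma_{m_{xy}}(\varphi_{xy},a_{xy})$. Hence \eqref{eq:edge} follows from Lemma~\ref{lem:threshold} and \eqref{eq:twoway}.

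Since $\frac12(m_xr_x^2+m_yr_y^2)\ge m_{xy}r_xr_y$, inequality \eqref{eq:edge} makes every term on the right-hand side of \eqref{eq:identity} nonnegative. As $\sum_x\pi_xr_x^2>0$, we conclude that $\Re(e^{-i\theta}\lambda)\le M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:US}]
If an eigenvalue $\lambda$ were outside of the compact convex set $\cK(L)$, there would be $\theta$ and $M$ such that
\[
\Re(e^{-i\theta}z)<M<\Re(e^{-i\theta}\lambda)\qquad\text{for all }z\in\cK(L).
\]
This contradicts Lemma~\ref{lem:halfplane} and proves the theorem.

The polygon $\cP_N$ is convex, is symmetric about the real axis, and contains $0$ and $-2w$. Because $|\tau_c|\le\tau$, it contains $(w/w_c)z_{c,j}$. Because $w_c\le w$, it then contains $z_{c,j}$. Thus $\cK(L)\subset\cP_N\subset\cE$.
\end{proof}

The theorem can also be stated as a refinement of the Perron--Frobenius bound. For a matrix $A$ with nonnegative entries, define cycles and their biases using $A_{xy}$ in place of $k_{xy}$.

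\begin{corollary}\label{cor:PF}
Let $A$ be a nonnegative square matrix with spectral radius $\varrho$. Then the eigenvalues of $A$ lie in $\varrho S$, where $S$ is the convex hull of $\pm1$ and the points $\cos(2\pi j/n_c)+i\tau_c\sin(2\pi j/n_c)$.
\end{corollary}

\begin{proof}
Since $S$ is convex and contains $0$, it suffices to treat the irreducible diagonal blocks of $A$. Blocks of size one are trivial, so we assume that $A$ is irreducible and of size at least two. Let $\psi$ be its Perron vector, and put $k_{xy}:=A_{xy}\psi_y/\psi_x$ for $x\neq y$. The resulting generator $L$ is similar to $A-\varrho$, has the same cycle affinities as $A$, and has $w_x=\varrho-A_{xx}\le\varrho$. Since $1\in S$, it follows that $\varrho+\cK(L)\subset\varrho S$.
\end{proof}

\subsection{Sharpness}

\begin{proposition}\label{prop:sharp}
Fix $w>0$ and $\tau\in[0,1]$. Let $\Sigma_N$ be the set of eigenvalues of all irreducible generators on $N$ states whose escape rates are at most $w$ and whose cycle biases are at most $\tau$. Then the closed convex hull of $\Sigma_N$ is $\cP_N$, and the closure of $\bigcup_N\Sigma_N$ is $\cE$.
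\end{proposition}

\begin{proof}
The inclusions $\Sigma_N\subset\cP_N\subset\cE$ follow from Corollary~\ref{cor:US}, because both sets increase with $w$ and with $\tau$.

For $3\le n\le N$, take the uniform walk on $n$ states with rate $w$ and bias $\tau$. For $n=2$, take the two-state chain with both rates equal to $w$. Join each of the remaining $N-n$ states to one fixed state, with rate $\varepsilon$ in both directions, and then multiply all rates by $w/(w+N\varepsilon)$. No new cycle is created, and for small $\varepsilon$ the escape rates are at most $w$. Letting $\varepsilon\to0$ shows that every vertex of $\cP_N$ lies in the closure of $\Sigma_N$.

As $N\to\infty$ these vertices become dense in the boundary of $\cE$. Multiplying the rates by a constant in $(0,1]$ preserves the constraints, and $\cE$ is the union of the segments joining $0$ to its boundary points. This proves the second statement.
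\end{proof}

\section{Further Results on the Structure of the Spectrum}\label{sec:structure}

Frobenius showed that an irreducible stochastic matrix has an eigenvalue other than $1$ on the unit circle only when it permutes a partition of the states cyclically. Our first result in this section is the analogue for the ellipse: a nonreal eigenvalue reaches its boundary only when the network projects onto a uniform walk.

\begin{proposition}\label{prop:rigid}
Suppose that $0<\tau<1$, and let $0<\phi<\pi$. The point $\lambda=w(\cos\phi-1+i\tau\sin\phi)$ is an eigenvalue of $L$ if and only if there is a map $\alpha:X\to\R/2\pi\Z$ such that
\begin{enumerate}
\item every jump changes $\alpha$ by $+\phi$ or by $-\phi$, and
\item from every state, the jumps of these two kinds have total rates $\frac12w(1+\tau)$ and $\frac12w(1-\tau)$ respectively.
\end{enumerate}
In this case $\phi$ is a rational multiple of $2\pi$.
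\end{proposition}

\begin{proof}
If $\alpha$ exists, then $e^{i\alpha}$ is an eigenvector with eigenvalue $\lambda$. A long sequence of jumps of the first kind must visit some state twice, so $\phi$ is a rational multiple of $2\pi$.

Conversely, let $Lu=\lambda u$ with $u\ne0$. Choose $\theta\in(0,\pi)$ such that
\[
(\cos\phi,\sin\phi)=\frac{(\cos\theta,\tau\sin\theta)}{m},\qquad m:=(\cos^2\theta+\tau^2\sin^2\theta)^{1/2}.
\]
Then $|\cos\theta|<m<1$. Put $M:=\Re(e^{-i\theta}\lambda)=w(m-\cos\theta)>0$. We have $m_x\ge m$, with equality only if $w_x=w$. Define $g_0>0$ by $\tanh g_0=\tau$, so that
\begin{equation}\label{eq:mtheta}
(1-m^2)\cosh^2g_0=\sin^2\theta.
\end{equation}

By irreducibility a one-way transition would lie on a cycle and force $\tau=1$. Hence all edges are two-way. By \eqref{eq:suma}, Lemma~\ref{lem:potential} applies to the lengths $g_0-a_{xy}$. It gives a function $h^0$ such that $b_{xy}:=a_{xy}+h^0_y-h^0_x$ satisfies $|b_{xy}|\le g_0$. We use Lemma~\ref{lem:identity} with $h:=(1-m^2)h^0$. Omitting the subscripts $xy$, the new force on an edge is $g=m^2a+(1-m^2)b$. The Cauchy--Schwarz inequality, the convexity of $\cosh^2$, and \eqref{eq:mtheta} give
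\begin{equation}\label{eq:chain}
\begin{split}
F(g,\varphi)^2&=(\cos\theta\cosh g\cos\varphi+\sin\theta\sinh g\sin\varphi)^2\\
&\le\cosh^2g-\sin^2\theta\\
&\le m^2\cosh^2a+(1-m^2)\cosh^2b-\sin^2\theta\le m^2\cosh^2a.
\end{split}
\end{equation}
By \eqref{eq:twoway}, the term of \eqref{eq:identity} belonging to this edge is $s_{xy}$ times
\[
\cosh a\left[(m_x-m)r_x^2+(m_y-m)r_y^2+m(r_x-r_y)^2\right]+2\left[m\cosh a-F(g,\varphi)\right]r_xr_y.
\]
Each summand here is nonnegative, and the left-hand side of \eqref{eq:identity} is zero. Hence $r$ is a positive constant, $w_x=w$ for all $x$, and $F(g,\varphi)=m\cosh a$ on every edge.

Equality therefore holds throughout \eqref{eq:chain}. By strict convexity $a=b=\pm g_0$ on every edge, so $h^0$ is constant, and so is $|u|$. Equality in the Cauchy--Schwarz inequality, with $F>0$, gives $\varphi=\pm\phi$. Thus $\alpha:=\arg u$ satisfies (1). If $w_x^\pm$ denote the two total rates in (2), then $w_x^++w_x^-=w$, and the imaginary part of $(Lu)_x/u_x=\lambda$ gives $w_x^+-w_x^-=w\tau$. This is (2).
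\end{proof}

We end by returning to the ring of \S\ref{sec:ring}, where each nonreal eigenvalue can be compared with one particular eigenvalue of the uniform walk. If $\Im\lambda>0$, then $|\eta_+|>1$ because \eqref{eq:q} is selfadjoint. The corresponding Floquet solution decays as $l\to-\infty$, and Green's identity gives
\begin{equation}\label{eq:green}
s_l\Im(\bar q_lq_{l+1})=\Im\lambda\sum_{l'\le l}|q_{l'}|^2>0.
\end{equation}
So all of its phase increments have representatives in $(0,\pi)$. Using principal logarithms, put
\[
\Theta(\lambda):=\sum_{l=1}^n\log\frac{q_{l+1}}{q_l},\qquad\text{so that }e^{\Theta}=\eta_+.
\]

We quote a classical fact about periodic Jacobi matrices; see \cite[Ch.~7]{Tes} and \cite{EY}. The polynomial $\eta_++\eta_-$ has $n-1$ real critical points $\nu_1>\dots>\nu_{n-1}$, one in each closed spectral gap. With $H_l:=\log|\eta_+(\nu_l)|$, the function $\Theta$ maps the upper half-plane conformally onto the half-strip $\{\Re\Theta>0,\ 0<\Im\Theta<n\pi\}$ with the slits $i\pi l+(0,H_l]$ removed. It sends $\nu_l$ to $i\pi l+H_l$.

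\begin{proposition}\label{prop:ring}
On a ring with affinity $\cA>0$, every eigenvalue in the upper half-plane has an eigenvector whose phase winds $j$ times around the ring, where $1\le j<n/2$. For each such $j$ there is exactly one eigenvalue $\lambda_j$ of this kind if $G(\nu_{2j})>0$, and there is none otherwise. It lies in the triangle with vertices
\[
0,\qquad -2w,\qquad w\left(\cos\frac{2\pi j}{n}-1+i\tau\sin\frac{2\pi j}{n}\right).
\]
In particular,
\[
\Im\lambda_j\le w\tau\sin\frac{2\pi j}{n},\qquad \frac{\Im\lambda_j}{-\Re\lambda_j}\le\tau\cot\frac{\pi j}{n}.
\]
\end{proposition}

The existence criterion is a known consequence of Floquet theory (compare \cite{GK}). The new assertion is the location of $\lambda_j$.

\begin{proof}
The condition $\rho_+=1$ means that $\Theta=\cA/2+2\pi ij$ for an integer $j$. Since $p_l$ and $q_l$ have the same phase, $j$ is the winding number of the eigenvector, and $0<2j<n$. The set $\Im\Theta=2\pi j$ is a curve joining the gap point $\nu_{2j}$ to infinity. By \eqref{eq:G}, $G$ decreases strictly along it from $G(\nu_{2j})$ to $-\infty$. As in \cite{JMMP}, the Intermediate Value Theorem gives a zero of $G$ on the curve when $G(\nu_{2j})>0$. By monotonicity this zero is unique, and there is none otherwise.

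Now let $\theta\in(0,\pi)$. The backward cycle has negative affinity and is not active. On the forward cycle the phase increments have representatives in $(0,\pi)$ by \eqref{eq:green}. Since $I_\theta\subset(-\frac\pi2,\frac{3\pi}2)$, no other representatives can lie in $I_\theta$. So the only pair that can be active is the forward cycle with the integer $j$. By Lemma~\ref{lem:halfplane}, $\lambda_j$ lies in every closed half-plane that contains the triangle and has outward normal $e^{i\theta}$ with $0<\theta<\pi$. Together with $\Im\lambda_j>0$, this places $\lambda_j$ in the triangle.
\end{proof}

\appendix
\section{The Bound for Diffusions}

In the continuum limit the ellipse becomes a parabola, and the substitution used for Proposition~\ref{prop:rigid} applies directly. Let $\mathcal M$ be a closed connected Riemannian manifold and let $b$ be a smooth vector field on it. The largest affinity per unit length is
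\[
\beta:=\sup_\gamma\frac{1}{\operatorname{length}(\gamma)}\oint_\gamma b\cdot dx,
\]
where $\gamma$ runs over nonconstant piecewise smooth closed curves. Clearly $0\le\beta\le\max|b|$, and $\beta$ does not change when a gradient is added to $b$.

\begin{proposition}
Every eigenvalue of $\Delta+b\cdot\nabla$ satisfies $(\Im\lambda)^2\le-\beta^2\Re\lambda$.
\end{proposition}

\begin{proof}
Let $\pi>0$ be the smooth invariant density, and put $a:=\frac12(b-\nabla\log\pi)$. Then $\dv(\pi a)=0$, and an eigenfunction satisfies
\[
\pi^{-1}\dv(\pi\nabla u)+2a\cdot\nabla u=\lambda u.
\]
For a Lipschitz function $h$, set $v:=e^{-h}u$ and $g:=a+\nabla h$. Multiplying by $\pi e^{-2h}\bar u$ and integrating by parts gives
\[
\lambda\int\pi|v|^2=\int\pi\left[-|\nabla v|^2+(|g|^2-|a|^2)|v|^2+2i\,g\cdot\Im(\bar v\nabla v)\right].
\]
For real $t$ we have $2t\,g\cdot\Im(\bar v\nabla v)\le|\nabla v|^2+t^2|g|^2|v|^2$. Therefore
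\begin{equation}\label{eq:diff}
\Re\lambda+t\Im\lambda\le\operatorname*{ess\,sup}_{\mathcal M}\left[(1+t^2)|g|^2-|a|^2\right].
\end{equation}

Let $h^0(x)$ be the infimum of $\int_\gamma(\frac\beta2|dx|-a\cdot dx)$ over all paths from a fixed point to $x$. This is the action potential of Ma\~n\'e; see \cite{CIPP}. The integral is nonnegative on closed curves, so $h^0$ is finite and Lipschitz. Extending paths by short segments shows that $|a+\nabla h^0|\le\beta/2$ almost everywhere. Take $h:=t^2h^0/(1+t^2)$. Then
\[
g=\frac{a+t^2(a+\nabla h^0)}{1+t^2},
\]
and by convexity the right-hand side of \eqref{eq:diff} is at most $t^2\beta^2/4$. Thus the quadratic $\frac14\beta^2t^2-t\Im\lambda-\Re\lambda$ is nonnegative for all real $t$, which gives the assertion.
\end{proof}

For a constant drift on a circle of length $2\pi$, the eigenvalues $-j^2+ijb$ all lie on the boundary of this parabola.

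\begin{thebibliography}{XKDI25}

\bibitem[BS17]{BS}
A.~C. Barato and U.~Seifert, \emph{Coherence of biochemical oscillations is bounded by driving force and network topology}, Phys. Rev. E \textbf{95} (2017), 062409.

\bibitem[CIPP98]{CIPP}
G.~Contreras, R.~Iturriaga, G.~P. Paternain, and M.~Paternain, \emph{Lagrangian graphs, minimizing measures and Ma\~n\'e's critical values}, Geom. Funct. Anal. \textbf{8} (1998), 788--809.

\bibitem[DD46]{DD}
N.~Dmitriev and E.~Dynkin, \emph{On characteristic roots of stochastic matrices}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{10} (1946), 167--184.

\bibitem[EY12]{EY}
A.~Eremenko and P.~Yuditskii, \emph{Comb functions}, Contemp. Math. \textbf{578} (2012), 99--118.

\bibitem[GK98]{GK}
I.~Ya. Goldsheid and B.~A. Khoruzhenko, \emph{Distribution of eigenvalues in non-Hermitian Anderson models}, Phys. Rev. Lett. \textbf{80} (1998), 2897--2900.

\bibitem[HN96]{HN}
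N.~Hatano and D.~R. Nelson, \emph{Localization transitions in non-Hermitian quantum mechanics}, Phys. Rev. Lett. \textbf{77} (1996), 570--573.

\bibitem[JMMP13]{JMMP}
C.~K. R.~T. Jones, R.~Marangell, P.~D. Miller, and R.~G. Plaza, \emph{On the stability analysis of periodic sine-Gordon traveling waves}, Phys. D \textbf{251} (2013), 63--74; arXiv:1210.0659.

\bibitem[Kar51]{Kar}
F.~I. Karpelevich, \emph{On the characteristic roots of matrices with nonnegative elements}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{15} (1951), 361--383.

\bibitem[KS78]{KS}
R.~B. Kellogg and A.~B. Stephens, \emph{Complex eigenvalues of a non-negative matrix with a specified graph}, Linear Algebra Appl. \textbf{20} (1978), 179--187.

\bibitem[Mol08]{Mol}
L.~G. Molinari, \emph{Non-Hermitian spectra and Anderson localization}, arXiv:0808.1241 (2008).

\bibitem[OIK23]{OIK}
N.~Ohga, S.~Ito, and A.~Kolchinsky, \emph{Thermodynamic bound on the asymmetry of cross-correlations}, Phys. Rev. Lett. \textbf{131} (2023), 077101.

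\bibitem[Sch76]{Sch}
J.~Schnakenberg, \emph{Network theory of microscopic and macroscopic behavior of master equation systems}, Rev. Mod. Phys. \textbf{48} (1976), 571--585.

\bibitem[Sch03]{Schr}
A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, Berlin, 2003.

\bibitem[Sco69]{Sco}
A.~C. Scott, \emph{Waveform stability on a nonlinear Klein-Gordon equation}, Proc. IEEE \textbf{57} (1969), 1338--1339.

\bibitem[Tes00]{Tes}
G.~Teschl, \emph{Jacobi Operators and Completely Integrable Nonlinear Lattices}, Amer. Math. Soc., Providence, 2000.

\bibitem[US19]{US}
M.~Uhl and U.~Seifert, \emph{Affinity-dependent bound on the spectrum of stochastic matrices}, J. Phys. A \textbf{52} (2019), 405002.

\bibitem[XKDI25]{XKDI}
G.-H. Xu, A.~Kolchinsky, J.-C. Delvenne, and S.~Ito, \emph{Thermodynamic geometric constraint on the spectrum of Markov rate matrices}, arXiv preprint (2025).

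\end{thebibliography}

\end{document}
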